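\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cvx}{\mathrm{Cvx}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp comparison of $L^p$-Mahler integrals:\\
Monotonicity and the Bergman kernel of tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two optimal comparisons between the $L^p$-Mahler integrals $\M_p$ of a convex function on $\R^n$ and its classical Mahler integral $\M$. First, $\M_p^{p/(p+1)}$, divided by its Gaussian value, decreases in $p$. The functional $L^p$-Santal\'o inequality is an endpoint case. Second, for $p=1$, where $\M_p$ is a Bergman kernel, $\pi^{-n}\M^2\le \M_1\le \M^2$. Gaussians are the only extremizers on the left, and functional simplices are the only ones on the right. In particular, the non-symmetric $L^1$-Mahler conjecture implies Mahler's inequality with no loss in the constant. Among tube domains over convex cones, the ratio of the Bergman kernel to the squared Szeg\H{o} kernel is largest exactly for the polydisc and smallest exactly for the Lie ball. The upper bounds use the recently announced symmetric Mahler inequality. We also prove Mastrantonis' conjectures on the asymptotics of $\M_p$ for the ball and the simplex. The $L^p$-Mahler conjectures themselves are not proved here.
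\end{abstract}

\section{Introduction}

The $L^p$-Mahler volumes of Berndtsson--Mastrantonis--Rubinstein \cite{BMR}, extended to functions by Mastrantonis \cite{Ma}, form a one-parameter family that ends at the Mahler volume. The family grew out of Nazarov's proof of the Bourgain--Milman inequality \cite{Na}. That proof has two steps. One bounds the Bergman kernel of a tube domain from below, and the other bounds the same kernel from above by the volume of the polar body. The second step loses an exponential factor, so even an optimal first step does not give Mahler's constant. This raises the question of how the members of the family really compare.

We give two answers with optimal constants and all cases of equality. The first (Theorem \ref{Mono}) is a monotonicity formula that relates any two exponents and is exact for Gaussians. The second (Theorem \ref{Bergman}) goes in the opposite direction at $p=1$ and is exact for the functional simplex. It removes the loss from Nazarov's second step in the non-symmetric setting.

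\subsection{$L^p$-Mahler integrals}
We follow the notation of \cite{Ma}. Write $V(\phi):=\int_{\R^n}e^{-\phi}$, and let $\Cvx(\R^n)$ consist of the lower semi-continuous convex functions $\phi:\R^n\to\R\cup\{\infty\}$ with $0<V(\phi)<\infty$. For $p\in(0,\infty)$, put
\[
\phi^{*,p}(y):=\frac1p\log\int_{\R^n}e^{p\ip xy-(p+1)\phi(x)}\frac{dx}{V(\phi)},
\qquad \M_p(\phi):=V(\phi)V(\phi^{*,p}).
\]
As $p\to\infty$, $\phi^{*,p}$ increases to the Legendre transform $\phi^*$, and $\M_p(\phi)$ decreases to $\M_\infty(\phi)=\M(\phi):=V(\phi)V(\phi^*)$ \cite[\S2.1, \S3.1]{Ma}. These integrals are finite exactly on
\[
\Cvx_0(\R^n):=\{\phi\in\Cvx(\R^n):0\in\mathrm{int}\{\phi<\infty\}\}
\]
\cite[\S4.2]{Ma}. For a convex body $K$, $\M_p(K)$ is the value at the function equal to $0$ on $K$ and $\infty$ elsewhere. Thus $\M(K)=n!|K||K^\circ|$.

There are two model cases: $q_2(x):=|x|^2/2$, and the functional simplex $\phi_{\Delta_n}$, equal to $x_1+\dots+x_n$ on $[-1,\infty)^n$ and $\infty$ elsewhere. By \cite[\S3.2]{Ma},
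\begin{equation}\label{models}
\M_p(q_2)=\Big(2\pi\, p^{-\frac12}(1+p)^{\frac{1+p}{2p}}\Big)^n,\qquad
\M_p(\phi_{\Delta_n})=\Big(e^{1+\frac1p}p^{\frac1p}\Gamma(1+\tfrac1p)\Big)^n .
\end{equation}
The central open problem of \cite{BMR,Ma} is the following.

\begin{conjecture}\label{Conj}
Let $p\in(0,\infty]$ and $\phi\in\Cvx(\R^n)$. Then $\M_p(\phi)\ge\M_p(\phi_{\Delta_n})$. If $\phi$ is even, then $\M_p(\phi)\geq \M_p([-1,1]^n)$.
\end{conjecture}

For $p=1$ the two constants are $e^{2n}$ and $\pi^{2n}$. The second is that of B\l{}ocki's conjecture \cite{Bl}. For $p=\infty$ they are Mahler's constants $e^n$ and $4^n$, and proofs of both Mahler conjectures were announced in September 2026 \cite{OAI1,OAI2}.

\subsection{Monotonicity in $p$}
For $\phi\in\Cvx_0(\R^n)$, let
\[
\delta_p(\phi):=\frac{p}{p+1}\log\frac{\M_p(\phi)}{\M_p(q_2)},\qquad
\delta_\infty(\phi):=\log\frac{\M(\phi)}{(2\pi)^n}.
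\]

\begin{theorem}\label{Mono}
Let $\phi\in\Cvx_0(\R^n)$. The function $p\mapsto\delta_p(\phi)$ is constant on $(0,\infty]$ if $\phi$ is a quadratic polynomial, and strictly decreasing otherwise.
\end{theorem}

No symmetry or centering is assumed. Under a centering condition, the two ends of the parameter range give the following. Here $b(\phi)$ is the barycenter of $e^{-\phi}dx/V(\phi)$.

\begin{corollary}\label{Santalo}
Let $p\in(0,\infty)$ and $\phi\in\Cvx(\R^n)$ with $b(\phi)=0$. Then
\[
\left(\frac{\M(\phi)}{(2\pi)^n}\right)^{1+\frac1p}\le\frac{\M_p(\phi)}{\M_p(q_2)}\le1 .
\]
Equality holds in either inequality if and only if $\phi$ is a quadratic polynomial.
\end{corollary}

The inequality on the right is the known $L^p$-Santal\'o inequality \cite{NT,CFL,Ma}, of which the classical one is the limit $p\to\infty$. Our proof shows that, conversely, the classical inequality implies the whole family.

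\subsection{The Bergman kernel}
\begin{theorem}\label{Bergman}
For $\phi\in\Cvx_0(\R^n)$,
\[
\pi^{-n}\,\M(\phi)^2\le\M_1(\phi)\le\M(\phi)^2 .
\]
Equality holds on the left if and only if $\phi$ is a quadratic polynomial. It holds on the right if and only if $\{\phi<\infty\}$ is a translate of a simplicial cone on which $\phi$ is affine.
\end{theorem}

The bound in Nazarov's approach is $\M_1\le4^n\M$ for centered bodies and functions \cite{Na,MR,Ma}. It turns the conjectured $\M_1\ge e^{2n}$ into $\M\ge(e^2/4)^n$. Theorem \ref{Bergman} gives the exact constant instead.

\begin{corollary}\label{Implies}
Let $\phi\in\Cvx_0(\R^n)$. If $\M_1(\phi)\ge e^{2n}$, then $\M(\phi)\ge e^n$. If $\M(\phi)\ge\pi^{3n/2}$, then B\l{}ocki's bound $\M_1(\phi)\ge\pi^{2n}$ holds.
\end{corollary}

For a convex body $K$ with $0\in\mathrm{int}\,K$, the Bergman kernel of $T_K:=\R^n+\sqrt{-1}\,\mathrm{int}\,K$ satisfies $\M_1(K)=(4\pi)^n|K|^2\K_{T_K}(0,0)$ \cite{BMR}. So Theorem \ref{Bergman} reads
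\begin{equation}\label{tube}
\frac{(n!|K^\circ|)^2}{(4\pi^2)^n}\le\K_{T_K}(0,0)\le\frac{(n!|K^\circ|)^2}{(4\pi)^n}.
\end{equation}
For tubes over cones both constants can be made exact in each dimension. Let $\omega_d$ be the volume of the unit ball $B_2^d$, and set
\[
\kappa_n:=\frac{(n-1)!\,\omega_{n-1}^2}{n\,2^{n-1}} .
\]

\begin{theorem}\label{Cones}
Let $n\ge2$, and let $C\subset\R^n$ be a non-empty open convex cone containing no line. Let $\K$ and $\Sz$ be the Bergman and Szeg\H{o} kernels of $T_C=\R^n+\sqrt{-1}\,C$. For every $z\in T_C$,
\[
\frac1{\kappa_n}\le\frac{\K(z,z)}{(4\pi)^n\,\Sz(z,z)^2}\le1 .
\]
Equality on the right at some point holds if and only if $C$ is simplicial. Equality on the left at some point holds if and only if $C$ is a linear image of the Lorentz cone.
\end{theorem}

The two extremal domains are the tube realizations of the polydisc and the Lie ball.

\subsection{Asymptotics}
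The next result proves \cite[Conjectures 3.9 and 5.1]{Ma}, and hence the equivalent Bessel integral asymptotics of \cite[Conjecture 5.2]{Ma}. That paper treats the ball for $p=1$. Let $\Delta_{n,0}$ be an $n$-simplex with barycenter at the origin.

\begin{theorem}\label{Asym}
For $p\in(0,\infty)$ there are constants $c_p,C_p>0$ such that, for all $n$,
\[
\Big(\frac{2}{\pi(n+1)}\Big)^{\frac{p+1}{2p}}\le\frac{\M_p(B_2^n)}{\M_p(q_2)}\le1,
\qquad
c_p\le\frac{\M_p(\Delta_{n,0})}{\M_p(\phi_{\Delta_{n+1}})}\le C_p(n+1)^{\frac{p+1}{2p}} .
\]
\end{theorem}

In particular, both sides of \eqref{tube} are optimal up to polynomial factors in $n$.

\subsection{Relation to earlier work}
The $L^p$-Santal\'o inequality was obtained for bodies by Steiner symmetrization \cite{BMR}. For functions it was obtained by the Fokker--Planck flow, by Nakamura--Tsuji \cite{NT} in the even case and by Cordero-Erausquin--Fradelizi--Langharst \cite{CFL} and Mastrantonis \cite{Ma} in general. These arguments fix $p$ and deform $\phi$. We fix $\phi$ and differentiate in $p$, as in Gross' treatment of hypercontractivity. The derivative is an entropy. We bound it using the identity between the Hessian of a logarithmic Laplace transform and a covariance, in the spirit of Klartag \cite{Kl}, and the inverse logarithmic Sobolev inequality of \cite{AKSW,CFGLSW}.

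The upper bounds in Theorems \ref{Bergman} and \ref{Cones}, and their consequences, rest on the following result. We cite it from a preprint that, to our knowledge, has not been refereed. Nothing else in this paper depends on it, and \cite{OAI2} is not used.

\begin{theorem}[{\cite{OAI1}}]\label{SymMahler}
For every $d$ and every symmetric convex body $K\subset\R^d$, $\M(K)\ge4^d$.
\end{theorem}

Lian--Xue \cite{LX} recently deduced Makai's inequality from Theorem \ref{SymMahler}. We use their result in Section \ref{ConeSection}. Lemma \ref{Pointwise} is a functional counterpart of it, based on Colesanti's Rogers--Shephard inequality \cite{Co}.

We do not prove Conjecture \ref{Conj} for any finite $p$. Corollary \ref{Implies} shows that its non-symmetric $p=1$ case is at least as strong as the general Mahler inequality. Remark \ref{Missing} isolates an entropy bound that would imply the non-symmetric case for all $p$.

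\bigskip\noindent
\textbf{Organization.} Section \ref{BasicSection} collects basic properties. Section \ref{EvolSection} derives the evolution equations in $p$ and proves Theorem \ref{Mono} and Corollary \ref{Santalo}. Theorems \ref{Bergman}, \ref{Cones} and \ref{Asym} are proved in Sections \ref{BergSection}, \ref{ConeSection} and \ref{AsymSection}. The appendix recalls how Theorem \ref{SymMahler} passes to even functions.

\section{Basic properties}\label{BasicSection}
Throughout this section, $\phi\in\Cvx_0(\R^n)$.

\subsection{Domain and regularity}
A convex function with positive volume has finite volume if and only if it is bounded below by $a|x|+b$ for some $a>0$ and $b\in\R$ \cite[Lemma 2.2.1]{BGVV}. Put
\[
\phi_u:=\phi-\ip{u}{\cdot\,},\qquad \Omega:=\{u\in\R^n:V(\phi_u)<\infty\}.
\]
Then $\Omega$ is an open convex neighborhood of $0$. Moreover, for any $\beta>0$, $V(\beta\phi_u)<\infty$ if and only if $u\in\Omega$.

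\begin{lemma}\label{Regular}
The function $\psi(p,y):=\phi^{*,p}(y)$ is finite exactly on the open set
\[
\mathcal O:=\Big\{(p,y)\in(0,\infty)\times\R^n:\tfrac{p}{p+1}y\in\Omega\Big\}.
\]
On $\mathcal O$ it is smooth, it can be differentiated under the integral sign, and $\partial_p\psi\ge0$. The function $e^{-\psi}$ is continuous on $(0,\infty)\times\R^n$.
\end{lemma}

\begin{proof}
The integral $\int e^{\ip xz-\beta\phi(x)}dx$ is the Laplace transform of the image of Lebesgue measure on $\{\phi<\infty\}$ under $x\mapsto(x,-\phi(x))$. For $\beta>0$ it is finite exactly on the open set $\{z/\beta\in\Omega\}$. There it is smooth and can be differentiated under the integral sign. Take $z=py$ and $\beta=p+1$.

The function $e^{\psi(p,y)}$ is the $L^p$-norm of $e^{\ip{\cdot}{y}-\phi}$ with respect to a fixed probability measure, so it is non-decreasing in $p$. By Fatou's lemma, $\psi$ is lower semi-continuous. Hence it tends to $\infty$ at the points of $\partial\mathcal O$ with $p>0$.
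\end{proof}

\subsection{Invariance}
\begin{lemma}\label{Invariance}
Let $p\in(0,\infty]$, $A\in GL(n,\R)$, $c\in\R$ and $u\in\Omega$. Then
\[
\M_p(\phi\circ A+c)=\M_p(\phi),\qquad
\M_p(\phi_u)=\Big(\frac{V(\phi_u)}{V(\phi)}\Big)^{1+\frac1p}\M_p(\phi).
\]
\end{lemma}

\begin{proof}
For finite $p$,
\begin{equation}\label{Lform}
\M_p(\phi)=V(\phi)^{1+\frac1p}\int_{\R^n}L_p(y)^{-\frac1p}dy,
\qquad L_p(y):=\int_{\R^n}e^{p\ip xy-(p+1)\phi(x)}dx .
\end{equation}
The first identity is a change of variables. Replacing $\phi$ by $\phi_u$ translates $L_p$, which gives the second. Now let $p\to\infty$.
\end{proof}

\section{Evolution in the exponent}\label{EvolSection}

\subsection{Evolution equations}
Let $\phi\in\Cvx_0(\R^n)$, and let $\psi$ be as in Lemma \ref{Regular}. We write $D$ for differentiation in $y$. For a probability density $\rho$, let $h(\rho):=-\int\rho\log\rho$. Consider the probability densities
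\[
\pi_{p,y}(x):=\frac{e^{p\ip xy-(p+1)\phi(x)}}{L_p(y)}\quad\text{for }(p,y)\in\mathcal O,
\qquad
\nu_p(y):=\frac{e^{-\phi^{*,p}(y)}}{V(\phi^{*,p})}.
\]
Differentiating under the integral sign gives
\begin{equation}\label{Hess}
D\psi=\int x\,\pi_{p,y}(x)\,dx,\qquad D^2\psi=p\,\mathrm{Cov}(\pi_{p,y})>0 .
\end{equation}

\subsubsection{$L^p$-Legendre transform}
\begin{lemma}\label{LegEvol}
On $\mathcal O$,
\[
p(p+1)\,\partial_p\psi=\ip y{D\psi}-\psi-h(\pi_{p,y})+\log V(\phi).
\]
\end{lemma}

\begin{proof}
Let $\bar\phi:=\int\phi\,\pi_{p,y}$. Differentiating $p\psi=\log L_p-\log V(\phi)$ in $p$ gives
\[
\psi+p\,\partial_p\psi=\ip y{D\psi}-\bar\phi .
\]
By the definition of $\pi_{p,y}$,
\[
h(\pi_{p,y})=-p\ip y{D\psi}+(p+1)\bar\phi+p\psi+\log V(\phi).
\]
Eliminate $\bar\phi$ from the two equations.
\end{proof}

\subsubsection{$L^p$-Mahler integral}
Define
\[
H_p(\phi):=h(\nu_p)+\int h(\pi_{p,y})\,\nu_p(y)\,dy .
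\]
This is the entropy of the density $\pi_{p,y}(x)\nu_p(y)$ on $\R^{2n}$.

\begin{proposition}\label{MahlerEvol}
The function $p\mapsto\M_p(\phi)$ is locally absolutely continuous on $(0,\infty)$. For almost every $p$, the integral defining $H_p(\phi)$ converges absolutely, and
\begin{equation}\label{ODE}
\frac{d}{dp}\Big(\frac{p}{p+1}\log\M_p(\phi)\Big)=\frac{H_p(\phi)-n}{(p+1)^2}.
\end{equation}
\end{proposition}

We first record an integration by parts.

\begin{claim}\label{IBP}
For $p\in(0,\infty)$ and $y_0\in\R^n$, the function $\ip{y-y_0}{D\psi}$ is $\nu_p$-integrable, with integral $n$.
\end{claim}

\begin{proof}
The density $\nu_p$ is continuous, log-concave and exponentially decaying. It is smooth where it is positive. On each line parallel to a coordinate axis it is therefore absolutely continuous and monotone on either side of its maximum. Hence $(y-y_0)_i\,\partial_i\nu_p$ is integrable, with integral $-1$. Sum over $i$ and use $D\nu_p=-\nu_pD\psi$.
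\end{proof}

\begin{proof}[Proof of Proposition \ref{MahlerEvol}]
Fix $y$. The set of $p$ with $(p,y)\in\mathcal O$ is an interval $(0,p_y)$. By Lemma \ref{Regular}, $p\mapsto e^{-\psi(p,y)}$ is continuous. It is smooth and non-increasing on that interval, and it vanishes afterwards. So for $0<p<p'<\infty$, Tonelli's theorem gives
\[
V(\phi^{*,p})-V(\phi^{*,p'})=\int_p^{p'}\int_{\{y:(r,y)\in\mathcal O\}}(\partial_p\psi)(r,y)\,e^{-\psi(r,y)}\,dy\,dr .
\]
This proves absolute continuity. It also shows that for almost every $p$, $\partial_p\psi$ is $\nu_p$-integrable and
\[
\frac d{dp}\log\M_p(\phi)=-\int\partial_p\psi\;\nu_p .
\]
A log-concave density has finite entropy, and $\int\psi\,\nu_p=h(\nu_p)-\log V(\phi^{*,p})$. By Lemma \ref{LegEvol} and Claim \ref{IBP}, $h(\pi_{p,y})$ is then $\nu_p$-integrable. Integrating the identity of Lemma \ref{LegEvol} against $\nu_p$ gives
\[
\log\M_p(\phi)+p(p+1)\frac{d}{dp}\log\M_p(\phi)=H_p(\phi)-n ,
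\]
which is \eqref{ODE}.
\end{proof}

\subsection{An inequality for the entropy}
We use the classical functional Santal\'o inequality of Artstein--Klartag--Milman \cite{AKM}: if $\theta\in\Cvx(\R^n)$ and $b(\theta)=0$, then $V(\theta)V(\theta^*)\le(2\pi)^n$. The next lemma is the inverse logarithmic Sobolev inequality \cite{AKSW}. We repeat the proof from \cite{CFGLSW} to cover our regularity assumptions.

\begin{lemma}\label{RevLSI}
For $p\in(0,\infty)$, the positive part of $\log\det D^2\psi$ is $\nu_p$-integrable, and
\[
2h(\nu_p)+\int\log\det D^2\psi\;\nu_p\le n\log(2\pi e).
\]
\end{lemma}

\begin{proof}
Let $y_0$ be the barycenter of $\nu_p$. Let $\theta(y):=-\log\nu_p(y+y_0)$, so that $V(\theta)=1$ and $b(\theta)=0$. By \eqref{Hess}, $D\theta$ is injective on $\{\theta<\infty\}$. Also $\theta^*(D\theta(y))=\ip y{D\theta(y)}-\theta(y)$. Changing variables,
\[
(2\pi)^n\ge V(\theta^*)\ge\int_{\{\theta<\infty\}}\exp\Big(2\theta-\ip y{D\theta}+\log\det D^2\theta\Big)e^{-\theta}dy .
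\]
In particular, the exponent has an integrable positive part. Its first two terms are integrable, with integrals $2h(\nu_p)$ and $-n$ by Claim \ref{IBP}. Jensen's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{EntropyBound}
Whenever the integral defining $H_p(\phi)$ converges absolutely,
\[
H_p(\phi)-n\le n\log\frac{2\pi}{\sqrt p}.
\]
If equality holds, then $\phi$ is a quadratic polynomial.
\end{proposition}

\begin{proof}
Among densities with a given covariance, the Gaussians are the only ones of maximal entropy. So by \eqref{Hess},
\begin{equation}\label{maxent}
h(\pi_{p,y})\le\frac n2\log\frac{2\pi e}{p}+\frac12\log\det D^2\psi(p,y).
\end{equation}
Integrate against $\nu_p$ and apply Lemma \ref{RevLSI}. This gives $H_p(\phi)\le n\log(2\pi e)-\frac n2\log p$.

If equality holds, it holds in \eqref{maxent} for some $y$. Then $\pi_{p,y}$ is Gaussian, so $\phi$ agrees almost everywhere with a quadratic polynomial. By convexity it agrees with it everywhere.
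\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem \ref{Mono}]
By \eqref{models},
\[
\frac{p}{p+1}\log\M_p(q_2)=\frac{np}{p+1}\log\frac{2\pi}{\sqrt p}+\frac n2\log(1+p).
\]
The derivative of this expression is $n(p+1)^{-2}\log(2\pi/\sqrt p)$. By Propositions \ref{MahlerEvol} and \ref{EntropyBound}, $\delta_p(\phi)$ is locally absolutely continuous. Its derivative is negative almost everywhere unless $\phi$ is a quadratic polynomial. Since $\delta_p\to\delta_\infty$ as $p\to\infty$, strict monotonicity extends to $(0,\infty]$.

A quadratic polynomial in $\Cvx(\R^n)$ has the form $(q_2)_u\circ A+c$. For it, $\delta_p$ is independent of $p$ by Lemma \ref{Invariance}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Santalo}]
The left inequality is $\delta_\infty\le\delta_p$. Since $b(\phi)=0$, \cite[Lemma 2.9]{Ma} gives, for every $r>0$,
\[
\phi^*(y)\le\phi^{*,r}\Big(\frac{1+r}{r}y\Big)+\frac nr\log(1+r).
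\]
Hence $\M_r(\phi)\le r^{-n}(1+r)^{n+n/r}\M(\phi)$, and so $\limsup_{r\to0}\delta_r(\phi)\le0$. By Theorem \ref{Mono}, $\delta_p(\phi)\le0$, and both inequalities are strict unless $\phi$ is quadratic. A quadratic $\phi$ with $b(\phi)=0$ has the form $q_2\circ A+c$, and then $\delta_p\equiv0$.
\end{proof}

\begin{remark}\label{Missing}
Since $\M_r\ge\M>0$, we always have $\liminf_{r\to0}\frac r{r+1}\log\M_r(\phi)\ge0$. For $\phi_{\Delta_n}$ the limit is $0$. By \eqref{ODE}, the non-symmetric part of Conjecture \ref{Conj} would thus follow from the bound $H_p(\phi)\ge H_p(\phi_{\Delta_n})$, a reverse of Proposition \ref{EntropyBound}. We do not know whether this bound holds.
\end{remark}

\section{The case $p=1$}\label{BergSection}
By \eqref{Lform}, $\M_1(\phi)=V(\phi)^2\int dy/L_1(y)$. With $G:=e^{-\phi^*}$, we also have $\M(\phi)^2=V(\phi)^2\int G*G$. We compare the two integrands at each point.

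\subsection{A pointwise inequality}
\begin{lemma}\label{Pointwise}
Let $\phi\in\Cvx_0(\R^n)$ and $u\in\Omega$. Then $(G*G)(2u)\,L_1(2u)\ge1$. If equality holds, then $\phi$ is affine on a translate of a simplicial cone and infinite elsewhere.
\end{lemma}

The proof uses Colesanti's inequality, which we state in a convenient normalization.

\begin{claim}[\cite{Co}]\label{RS}
Let $\theta\in\Cvx(\R^n)$ and $\Xi(z):=\inf\{\theta(x)+\theta(x'):x-x'=z\}$. Then $V(\Xi)\le4^nV(2\theta)$. Equality holds only if $\theta$ is affine on a translate of a simplicial cone and infinite elsewhere.
\end{claim}

\begin{proof}
Let $f:=e^{-2\theta}$, and let $x-x'=z$. By log-concavity, for every $w$,
\[
f\Big(\frac{x+w}2\Big)f\Big(\frac{x'+w}2\Big)\ge e^{-\theta(x)-\theta(x')}f(w).
\]
Integrate in $w$ and take the supremum over $x,x'$ to get
\[
2^n\int f(v)f(v-z/2)\,dv\ge e^{-\Xi(z)}\int f .
\]
Integrating in $z$ gives $4^n(\int f)^2\ge V(\Xi)\int f$.

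For the equality case, Colesanti \cite{Co} shows that $f$ must be, up to a null set, a multiple of an affine image of the function equal to $e^{-x_1-\dots-x_n}$ on $[0,\infty)^n$ and zero elsewhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Pointwise}]
Let $\theta:=\phi_u\in\Cvx(\R^n)$. Then $\theta^*(w)=\phi^*(u+w)$ and $L_1(2u)=V(2\theta)$. Put
\[
\Theta(w):=\theta^*(w)+\theta^*(-w),\qquad\text{so that}\quad V(\Theta)=(G*G)(2u).
\]
The function $\Theta$ is even, convex and lower semi-continuous. It is finite near $0$ because $\theta\ge a|x|+b$. It grows at least linearly because $\theta$ is bounded on a ball about $0$. Thus $\Theta\in\Cvx(\R^n)$.

The function $\Xi$ of Claim \ref{RS} is convex and bounded below, and $\Xi^*=\Theta$. So $\Theta^*$ is the lower semi-continuous hull of $\Xi$, and the two agree almost everywhere. By the even functional Mahler inequality (Lemma \ref{FuncMahler}) and Claim \ref{RS},
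\[
4^n\le V(\Theta)V(\Xi)\le4^n\,(G*G)(2u)\,L_1(2u).
\]
Equality in the lemma forces equality in Claim \ref{RS}.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem \ref{Bergman}]
Since $\M_1(q_2)=(4\pi)^n$, the left inequality is $\delta_1\ge\delta_\infty$. It follows from Theorem \ref{Mono}, together with its equality case.

Outside $2\Omega$ we have $1/L_1=0$. So Lemma \ref{Pointwise} gives $1/L_1\le G*G$ on all of $\R^n$, and integrating gives $\M_1(\phi)\le\M(\phi)^2$. If equality holds, it holds in Lemma \ref{Pointwise} for some $u\in\Omega$, so $\phi$ has the stated form.

Conversely, suppose $\phi$ has that form. Its domain contains $0$ in its interior, so a linear map takes the domain to $[-1,\infty)^n$. After adding an affine function, $\phi$ becomes $\phi_{\Delta_n}$. By Lemma \ref{Invariance}, neither operation changes $\M_1/\M^2$. For $\phi_{\Delta_n}$ this ratio is $e^{2n}/(e^n)^2=1$.
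\end{proof}

Corollary \ref{Implies} and \eqref{tube} follow at once.

\section{Tube domains over cones}\label{ConeSection}
Let $C^*$ be the interior of the dual cone of $C$. For $y\in C^*$, let $\chi(y):=\int_Ce^{-\ip xy}dx$. The Szeg\H{o} kernel is taken with respect to Lebesgue measure on the Shilov boundary $\R^n$. For $z\in T_C$ with imaginary part $x$, the standard formulas \cite[Chapter IX]{FK} are
\begin{equation}\label{kernels}
\K(z,z)=\frac1{(2\pi)^n}\int_{C^*}\frac{e^{-2\ip xy}}{\chi(2y)}\,dy,\qquad
\Sz(z,z)=\frac1{(2\pi)^n}\int_{C^*}e^{-2\ip xy}dy .
\end{equation}
Let $P_y:=C^*\cap(y-C^*)$.

\begin{lemma}\label{ConeLemma}
For $y\in C^*$, $1\le\chi(y)|P_y|\le\kappa_n$. Equality holds on the left if and only if $C$ is simplicial. It holds on the right if and only if $C$ is a linear image of the Lorentz cone.
\end{lemma}

\begin{proof}
The product $\chi(y)|P_y|$ is unchanged by a linear change of coordinates, so we may take $y=e_n$. Put $d:=n-1$ and $S:=\{s\in\R^d:(s,1)\in\overline C\}$. This is a convex body, and $\chi(y)=d!\,|S|$.

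Up to a null set, $P_y$ consists of the $(v,t)\in\R^d\times\R$ with $0\le\ip vs+t\le1$ for all $s\in S$. For fixed $v$, these $t$ form an interval of length $(1-h_{S-S}(v))_+$, where $h_{S-S}$ is the support function. So $|P_y|=|(S-S)^\circ|/(d+1)$, and
\[
\chi(y)|P_y|=\frac{d!}{d+1}\,|S|\,|(S-S)^\circ| .
\]
Makai's inequality \cite{LX} states that $|S||(S-S)^\circ|\ge(d+1)/d!$, with equality exactly for simplices. This gives the left inequality.

For the right inequality, Brunn--Minkowski gives $|S|\le2^{-d}|S-S|$, with equality exactly when $S$ has a center of symmetry. Blaschke--Santal\'o gives $|S-S||(S-S)^\circ|\le\omega_d^2$, with equality exactly when $S-S$ is an ellipsoid. Both are equalities if and only if $S$ is an ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cones}]
We have $\chi(2y)=2^{-n}\chi(y)$. The convolution of the indicator function of $C^*$ with itself is $|P_y|$. So \eqref{kernels} gives
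\[
\frac{\K(z,z)}{(4\pi)^n\Sz(z,z)^2}
=\frac{\int_{C^*}\big(\chi(y)|P_y|\big)^{-1}\,|P_y|\,e^{-2\ip xy}dy}{\int_{C^*}|P_y|\,e^{-2\ip xy}dy}.
\]
This is an average of $(\chi(y)|P_y|)^{-1}$ against a positive density on $C^*$. Apply Lemma \ref{ConeLemma}.
\end{proof}

\section{Asymptotics}\label{AsymSection}
We prove Theorem \ref{Asym}.

\subsection{The Euclidean ball}
By the duplication formula and the log-convexity of $\Gamma$,
\[
\frac{\M(B_2^n)}{(2\pi)^n}=\frac{n!\,\omega_n^2}{(2\pi)^n}
=\frac{\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac n2+1)}\ge\sqrt{\frac2{\pi(n+1)}} .
\]
The first half of the theorem now follows from Corollary \ref{Santalo}.

\subsection{The simplex}
Write $\asymp$ for equivalence up to factors depending only on $p$. Let $S$ be a centered log-concave random variable with variance $\sigma^2$ and density $g$. It is standard \cite[Chapter 2]{BGVV} that, for a universal $c>0$:
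\begin{itemize}
\item $c\le\sigma g(0)\le1/c$;
\item $\E e^{\tau S}\le2$ whenever $|\tau|\le c/\sigma$;
\item each of the events $\{S\ge c\sigma\}$ and $\{S\le-c\sigma\}$ has probability at least $c$.
\end{itemize}
Consequently,
\begin{equation}\label{oneD}
g(0)\asymp\frac1\sigma,\qquad\int_\R(\E e^{p\tau S})^{-\frac1p}d\tau\asymp\frac1\sigma .
\end{equation}

Let $N:=n+1$ and $\phi:=\phi_{\Delta_N}$. Let $\xi:=(1,\dots,1)/\sqrt N$ and $\Delta:=\xi^\perp\cap[-1,\infty)^N$. This is an $n$-simplex with barycenter $0$, so $\M_p(\Delta)=\M_p(\Delta_{n,0})$. By Stirling's formula,
\[
|\Delta|=\frac{N^N\sqrt N}{N!}\asymp e^N=V(\phi).
\]

Fix $y'\in\xi^\perp$, and let $J(y'):=\int_\Delta e^{p\ip x{y'}}dx$. For $y=y'+t\xi$, the coordinates under $\pi_{p,y}$ are $\lambda_iE_i-1$. Here the $E_i$ are independent standard exponential variables, and $\lambda_i=(p+1-py_i)^{-1}$. As $t$ runs over the values for which all $\lambda_i$ are positive and finite, $\sum\lambda_i$ increases from $0$ to $\infty$. Choose $t_0$ with $\sum\lambda_i=N$, and put $y_0:=y'+t_0\xi$.

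Under $\pi_{p,y_0}$, the variable $S:=\ip x\xi$ is centered and log-concave. Its variance is
\[
\sigma(y')^2=\frac1N\sum\lambda_i^2\in[1,N].
\]
Since $\phi=0$ on $\Delta$, the density of $S$ at $0$ is $J(y')/L_p(y_0)$. Also $L_p(y_0+\tau\xi)=L_p(y_0)\,\E e^{p\tau S}$. By \eqref{oneD},
\[
\int_\R L_p(y'+t\xi)^{-\frac1p}dt\asymp\sigma(y')^{-1-\frac1p}J(y')^{-\frac1p}.
\]
Integrate over $\xi^\perp$ and use \eqref{Lform}:
\[
\M_p(\phi_{\Delta_N})\asymp|\Delta|^{1+\frac1p}\int_{\xi^\perp}\sigma(y')^{-1-\frac1p}J(y')^{-\frac1p}dy' .
\]
Without the factor involving $\sigma$, the right-hand side is $\M_p(\Delta)$. Since $1\le\sigma\le\sqrt N$, the second half of the theorem follows. \qed

\appendix
\section{From symmetric bodies to even functions}
The following consequence of Theorem \ref{SymMahler} is due to Fradelizi--Meyer \cite{FM}. We include the argument for completeness.

\begin{lemma}\label{FuncMahler}
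For even $\Theta\in\Cvx(\R^n)$, $V(\Theta)V(\Theta^*)\ge4^n$.
\end{lemma}

\begin{proof}
We may assume $\Theta(0)=0$, so that $\Theta\ge0$. For $m\ge2$, consider the symmetric convex body
\[
K_m:=\{(x,v)\in\R^n\times\R^m:\|v\|_\infty+\Theta(x)/m\le1\}.
\]
Its volume is $2^m\int(1-\Theta/m)_+^m\le2^mV(\Theta)$.

Suppose $(z/m,w)\in K_m^\circ$ and $\Theta(x)<m$. Then $\|w\|_1(1-\Theta(x)/m)\le1-\ip xz/m$. Therefore
\[
|K_m^\circ|\le\frac{2^m}{m!\,m^n}\int_{\R^n}\ell_m(z)\,dz,\qquad
\ell_m(z):=\inf_{\Theta(x)<m}e^{-\ip xz}\Big(1-\frac{\Theta(x)}m\Big)^{-m}.
\]
Fixing $x$ and letting $m\to\infty$ shows that $\limsup_m\ell_m\le e^{-\Theta^*}$. Choose $r>0$ with $\Theta\le1$ on $rB_2^n$. Then $\ell_m(z)\le4e^{-r|z|}$ for all $m\geq2$.

Theorem \ref{SymMahler}, applied to $K_m$, gives
\[
4^n\le\frac{(n+m)!}{m!\,m^n}\,V(\Theta)\int\ell_m .
\]
Let $m\to\infty$ and apply the reverse Fatou lemma.
\end{proof}

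\end{document}
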